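\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\Var{\mathop{\rm Var}}
\def\Leb{\mathop{\rm Leb}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{A dichotomy for intermittent estimation\\ of stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A forecaster observes a stationary time series with values in a Borel set
$A\subseteq\R$ and estimates $E(X_{n+1}|X_0,\dots,X_n)$, but only at stopping times of
its own choosing. The law of the series is unknown. We show that there are just two
cases. If $A$ is countable, then any prescribed rate of convergence is attained by a
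single nonrandomized scheme, uniformly over all stationary processes satisfying a
moment bound of order above two. If $A$ is uncountable, then every scheme fails with
probability one on some bounded ergodic Markov chain. Thus no choice of stopping times
and estimates can remove the continuity hypothesis from the consistency theorem of
Morvai and Weiss. The uniform rates persist for all stationary Gaussian processes, and
for general real-valued processes whose past is recorded with a prescribed increasing
precision. For binary processes, the minimax mean squared error of one forecast made
by time $n$ is asymptotic to $1/(4\log^* n)$.
\end{abstract}

\section{Introduction}

Suppose that the values $X_0,X_1,\dots$ of a stationary real-valued time series are
revealed one at a time. The best least squares forecast of the next value is
$$
\mu_n=E(X_{n+1}|X_0,\dots,X_n),
$$
and when the law of the process is unknown, $\mu_n$ has to be estimated from the same
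data. Cover \cite{Cover} asked whether the error can be made to vanish almost surely for
every stationary ergodic binary process. Bailey \cite{Bailey} and Ryabko \cite{Ryabko}
showed that it cannot, and Gy\"orfi, Morvai and Yakowitz \cite{GMY} reached the same
conclusion for Markov chains on $[0,1]$. The time average of the error, on the other
hand, can be made to vanish; see \cite{Algoet} and \cite{MW11}.

Intermittent estimation keeps the pointwise criterion and lets the forecaster choose
when to forecast. Morvai \cite{Morvai} found stopping times along which $\mu_n$ can be
estimated consistently for every stationary binary process. Faster schemes for smaller
classes appear in \cite{MW03} and \cite{MWdiscrete}, and a restriction on such schemes
in \cite{MWlimit}. For real values, Morvai and Weiss \cite{MW04} gave a scheme which is
consistent in $L_2$ for every square integrable stationary process, and almost surely
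consistent when $E(X_1|\dots,X_{-1},X_0)$ is continuous on a set of full measure. In
\cite{MWmean} they dispensed with continuity for countable alphabets, and also for the
conditional expectation given a quantized past. They showed there that their quantized
scheme can fail for $\mu_n$ itself, on a Markov chain for which another of their
schemes succeeds. Gaussian processes are treated in \cite{MSM}, and further asymptotic
properties of intermittent estimators in \cite{MWalea}.

This work leaves two questions. Is there any scheme that is almost surely consistent
for all bounded real-valued stationary processes? And can the forecaster ever know how
accurate its forecasts are? Rates have been obtained under structural assumptions, for
renewal processes \cite{MWrenewal} and for finitarily Markovian processes with
exponential tails \cite{MWtails}. To our knowledge no rate was known for the class of
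all stationary processes, even binary ones. Thinning a consistent scheme does not by
itself give one, since the amount of thinning needed may depend on the unknown law.

We answer both questions. The answer to the first is negative on every uncountable
alphabet (Theorem~\ref{Tneg}). The answer to the second is positive on every countable
alphabet, where the accuracy of each forecast can be specified in advance, uniformly in
the law (Theorem~\ref{Trate}). The positive result rests on an estimator whose expected
squared errors, summed over all its forecasts, are essentially bounded by the variance
of one observation (Theorem~\ref{Ttotal}). Uniform guarantees require very long waits,
and Theorem~\ref{Tdeadline} determines how long.

Several ingredients come from earlier work. Our stopping times are a variant of those
in \cite{Morvai} and \cite{MWmean}, and the time reversal in Lemma~\ref{Lrev} follows
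these papers and \cite{MW04}. Drucker \cite{Drucker} and Qiao and Valiant \cite{QV}
choose a time scale at random in order to spread out a bounded total variance. They
forecast an average over a long future window, and we use the same principle for the
next value. The markers that replace the random choice are in the spirit of Krieger
\cite{Krieger}; compare also the nonrandomized allocations of Holroyd and Peres
\cite{HP}. Disguising a finely oscillating function as noise is a standard device in
lower bounds for classification \cite{Devroye,ADG}.

\section{Definition of the Estimator and Main Results}

Fix a nonempty Borel set $A\subseteq\R$. We regard a stationary time series as the
coordinate process of a measure on $A^{\Z}$ that is invariant under the left shift $T$.
Only $X_0,X_1,\dots$ are observed. Ergodicity is not assumed, and ``countable''
includes ``finite''. Write $X_m^n=(X_m,\dots,X_n)$.

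Let $\mathcal P_0,\mathcal P_1,\dots$ be countable Borel partitions of $A$, each
refining the previous one. Let $[x]^n$ be the cell of $\mathcal P_n$ containing $x$; on
blocks, $[\cdot]^n$ acts coordinatewise. Choose one point in each cell, and let $q_n(x)$
be the point chosen in $[x]^n$. Our only requirement is
$$
d_n:=\sup_{x\in A}{\rm diam}([x]^n)\to0 .
$$
The convergence may be as fast as we please. The best forecast from the record kept at
precision $\mathcal P_n$ is
$$
\bar\mu_n=E(X_{n+1}\,|\,[X_0^n]^n).
$$
\emph{When $A$ is countable we always take the partitions into points, so that $d_n=0$
and $\bar\mu_n=\mu_n$.}

\begin{definition}
A \emph{scheme} consists of stopping times $\lambda_1<\lambda_2<\cdots$ for the
observations and of estimates $f_k$, where $f_k$ is a Borel function of
$X_0^{\lambda_k}$. Neither may depend on the law of the process. We allow all
$\lambda_k$ from some index on to be infinite. The scheme is \emph{quantized} if the
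event $\{\lambda_k=n\}$, and the value of $f_k$ on it, are determined by $[X_0^n]^n$.
\end{definition}

Our basic scheme has two parameters, a number $0<\eta<1$ and an integer $\ell\ge0$. For
$k\ge1$ put $\eta_k=\eta2^{-k}$ and $\rho_k=(1+\eta_k/2)^{-2}$, and let $m_k$ be the least
integer $m\ge4\eta_k^{-2}$ with $d_m\le\eta_k$. The weights
$$
w_{k,j}=(1-\rho_k)\rho_k^{\,j-1}\quad(1\le j<m_k),\qquad w_{k,m_k}=\rho_k^{\,m_k-1}
$$
add up to one. Start with $\zeta_0=\ell$. If $\zeta_{k-1}=s$, let $s=t_0<t_1<\cdots$ be
the successive times $t\ge s$ with $[X_{t-s}^t]^s=[X_0^s]^s$, and set
\begin{equation}\label{def}
\zeta_k=t_{m_k},\qquad
g_k=\sum_{j=1}^{m_k}w_{k,j}\,q_{m_k}\bigl(X_{t_{m_k-j}+1}\bigr).
\end{equation}
In words, we wait for $m_k$ repetitions of the whole record and smooth exponentially the
values that followed its earlier occurrences. Since $\zeta_k\ge\zeta_{k-1}+m_k$, this
scheme is quantized.

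\begin{theorem}\label{Ttotal}
Let $\ell=0$. For every stationary $A$-valued time series with $EX_0^2<\infty$, the times
$\zeta_k$ are almost surely finite and
\begin{equation}\label{total}
\sum_{k=1}^\infty E|g_k-\bar\mu_{\zeta_k}|^2\le(1+6\eta)\Var(X_0)+6\eta .
\end{equation}
Moreover $g_k-\mu_{\zeta_k}\to0$ in $L_2$. This convergence is also almost sure if the
restriction of $E(X_1|X_{-\infty}^0)$ to some set of full measure is continuous in the
product topology.
\end{theorem}

The last two assertions say that the scheme retains the consistency properties proved in
\cite{MW04}. The new point is (\ref{total}). A forecaster who draws $k$ uniformly from
$\{1,\dots,N\}$ and announces only $g_k$ has mean squared error $O(1/N)$, whatever the
dependence structure of the process. The next theorem shows that the draw can be
dispensed with. Write $\|X_0\|_\alpha=(E|X_0|^\alpha)^{1/\alpha}$.

\begin{theorem}\label{Trate}
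Let $\alpha>2$ and let $\epsilon_1,\epsilon_2,\dots$ be arbitrary positive numbers. There
is a quantized scheme $(\lambda_k,f_k)$ such that, for every stationary $A$-valued time
series with $\|X_0\|_\alpha<\infty$, all $\lambda_k$ are almost surely finite and
$$
E|f_k-\bar\mu_{\lambda_k}|^2\le\epsilon_k\bigl(1+\|X_0\|_\alpha^2\bigr)
\qquad\mbox{for all }k\ge1 .
$$
\end{theorem}

\begin{example}
Take $A=\{0,1\}$ and $\epsilon_k=\delta8^{-k}/2$. By Markov's inequality, every stationary
binary process satisfies
$$
P\Bigl(\bigl|f_k-P(X_{\lambda_k+1}=1|X_0^{\lambda_k})\bigr|\le2^{-k}
\ \mbox{ for all }k\ge1\Bigr)\ge1-\delta .
$$
These are simultaneous confidence intervals, valid from the first forecast on under
stationarity alone.
\end{example}

On an uncountable alphabet the bar cannot be removed from $\bar\mu$, even if we ask only
for consistency with positive probability.

\begin{theorem}\label{Tneg}
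{\rm(a)} Let $A$ be uncountable. There is a constant $c=c(A)>0$ with the following
property. For every scheme $(\lambda_k,f_k)$ and every positive sequence $a_k\to0$ there
is a bounded stationary first order Markov chain with values in $A$, which is
one-dependent and hence ergodic, such that almost surely either some $\lambda_k$ is
infinite or
\begin{equation}\label{many}
\#\{j\le k:\ |f_j-\mu_{\lambda_j}|>c\}>ka_k\qquad\mbox{for infinitely many }k.
\end{equation}
For $A=[0,1]$, any $c<1/2$ has this property.

{\rm(b)} If $\mu_n$ is replaced by $E(X_{n+1}|X_{-\infty}^n)$, then the same alternative
holds, with $c=1$, for some stationary ergodic process with values in $\{-2,-1,2,3\}$.
\end{theorem}

With $a_k=k^{-1/2}$, (\ref{many}) gives infinitely many errors larger than $c$. On $[0,1]$
the constant forecast $1/2$ never errs by more than $1/2$, so the range of $c$ is the best
possible. By \cite{MW11}, one can forecast at all times in such a way that the count in
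(\ref{many}) is $o(k)$ for every bounded stationary ergodic process. Part (a) says that no
choice of stopping times improves on this $o(k)$. Part (b) shows that the restriction to
the observed past in Theorem~\ref{Trate} is needed even for finite alphabets.

\begin{corollary}
For a nonempty Borel set $A\subseteq\R$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $A$ is countable.
\item[\rm(ii)] For every positive sequence $\epsilon_k$ there is a scheme which, for every
bounded stationary $A$-valued process, almost surely stops infinitely often and satisfies
$|f_k-\mu_{\lambda_k}|\le\epsilon_k$ for all large $k$.
\item[\rm(iii)] There is a scheme which, for every bounded stationary ergodic Markov chain
in $A$, has positive probability of stopping infinitely often with
$f_k-\mu_{\lambda_k}\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{Trate}, applied to $2^{-k}\epsilon_k^2$, and the Borel--Cantelli lemma show
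that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by
Theorem~\ref{Tneg}.
\end{proof}

Because the partitions are arbitrary, Theorem~\ref{Trate} gives rates for $\mu_n$ itself
on any class for which we know, for each $n$, some modulus of continuity of $\mu_n$ as a
function of $X_0^n$. The moduli may deteriorate arbitrarily fast with $n$. The main
example is the following.

\begin{corollary}
For every positive sequence $\epsilon_k$ there is a scheme such that, for every stationary
Gaussian process, all $\lambda_k$ are almost surely finite and
$E|f_k-\mu_{\lambda_k}|^2\le4\epsilon_k(1+EX_0^2)$ for all $k$.
\end{corollary}

\begin{proof}
We may assume that $\epsilon_k$ is nonincreasing. Here $\mu_n$ is an affine function of
$X_0^n$. By the Durbin--Levinson recursion \cite[Proposition 5.2.1]{BD}, adding a lag
changes the coefficient vector $(c_1,\dots,c_n)$ into
$(c_1-\varphi c_n,\dots,c_n-\varphi c_1,\varphi)$ with $|\varphi|\le1$. Once the prediction
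error is zero we take $\varphi=0$. So $1+\sum|c_j|$ at most doubles at each step, and
$|\mu_n-\bar\mu_n|\le2^{n+1}d_n$. Choose dyadic partitions of $\R$ with
$2^{n+1}d_n\le\sqrt{\epsilon_n}$ for $n\ge1$, and apply Theorem~\ref{Trate} with
$\alpha=4$. The scheme constructed in its proof has $\lambda_k\ge k$, and
$\|X_0\|_4^2\le\sqrt3\,EX_0^2$. The bound follows.
\end{proof}

The last theorem concerns the waiting time. Let $\log^*n$ be the number of times $\log_2$
must be applied to $n$ to reach a value at most one. Put
$$
R_n=\inf_{(\tau,f)}\ \sup_P\ E\bigl|f-P(X_{\tau+1}=1|X_0^\tau)\bigr|^2 .
$$
The supremum is over all stationary binary processes. The infimum is over stopping times
$\tau\le n$ and estimates $f$ based on $X_0^\tau$, both of which may now also use a random
variable independent of the process.

\begin{theorem}\label{Tdeadline}
As $n\to\infty$,
$$
R_n=\frac{1+o(1)}{4\log^*n}.
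$$
The same is true if the supremum is restricted to Markov chains of finite order with
positive transition probabilities.
\end{theorem}

\section{Auxiliary Results}

The \emph{code} of a block $x_a^b$ is $\code{x_a^b}=[x_a^b]^{b-a}$. It determines the codes
of all sub-blocks. There are countably many codes, so by Poincar\'e's recurrence theorem,
almost surely every code that occurs in $\{X_t\}$ occurs infinitely often in both
directions. We work on this event.

A block $x_0^n$ has \emph{rank} $k$ if $\zeta_k=n$ when the observations begin with
$x_0^n$. For $k\ge1$ we then write $\gamma_k(x_0^n)$ for the value of $g_k$. Having rank
$k$, and the value of $\gamma_k$, depend only on the code of the block.

\begin{lemma}\label{Lrev}
{\rm(a)} If $j\le k$, a block of rank $k$ has a prefix and a suffix of rank $j$ with the
same code.

{\rm(b)} Almost surely $\zeta_k<\infty$, and there is exactly one $L_k$ such that
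$X_{-L_k}^0$ has rank $k$. Let $k\ge1$ and $L_{k-1}=s$, and let $0=u_0<u_1<\cdots$ be the
successive $u\ge0$ with $\code{X_{-u-s}^{-u}}=\code{X_{-s}^0}$. Then
\begin{equation}\label{back}
L_k=s+u_{m_k},\qquad
G_k:=\gamma_k(X_{-L_k}^0)=\sum_{j=1}^{m_k}w_{k,j}\,q_{m_k}(X_{1-u_j}).
\end{equation}

{\rm(c)} For nonnegative measurable functions $\Phi_0,\Phi_1,\dots$ on $A^{\Z}$,
$$
E\,\Phi_{\zeta_k}(T^{\zeta_k}X)=E\,\Phi_{L_k}(X).
$$
\end{lemma}

\begin{proof}
The blocks of rank $0$ are those of length $\ell+1$. By (\ref{def}), a block has rank
$k\ge1$ if and only if it has a prefix of rank $k-1$ whose code occurs in the block exactly
$m_k+1$ times, the last time as a suffix. Part (a) follows by induction on $k$.

Recurrence makes all $\zeta_k$ and all $u_j$ finite. Suppose that $L_{k-1}=s$ exists and is
unique. A block of rank $k$ ending at time $0$ has a suffix of rank $k-1$, which must be
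$X_{-s}^0$. By the description above, the block must be $X_{-s-u_{m_k}}^0$. Conversely, this
block has rank $k$. The formula for $G_k$ is (\ref{def}) read from right to left. This
proves (b).

Up to a null set, $\{\zeta_k=n\}=T^{-n}\{L_k=n\}$. Stationarity and summation over $n$
give (c).
\end{proof}

For the next two lemmas assume $EX_0^2<\infty$, and put
$$
\G_n=\sigma([X_{-n}^0]^n),\qquad M_n=E(X_1|\G_n).
$$
The $\G_n$ increase, and $\bar\mu_n=M_n\circ T^n$. Each $L_k$ is a stopping time for
$\{\G_n\}$, and $G_k$ is $\G_{L_k}$-measurable. For every finite stopping time $L$ we have
$M_L=E(X_1|\G_L)$. Fix an event $B\in\G_\ell=\G_{L_0}$, and write
$$
\|Z\|_B^2=E(Z^21_B),\qquad r_k=\|X_1-M_{L_k}\|_B .
$$
Then $\|X_1\|_B\ge r_0\ge r_1\ge\cdots$. The following lemma says that $G_k$, which is
computed from the data, predicts $X_1$ almost as well as $M_{L_{k-1}}$, which requires
knowledge of the law.

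\begin{lemma}\label{Lsmooth}
For $k\ge1$ we have $\|X_1-G_k\|_B^2\le r_{k-1}^2+6\eta_k(1+r_0^2)$.
\end{lemma}

\begin{proof}
Drop the index $k$ from $\rho_k$, $m_k$ and $w_{k,j}$. For complex $z$ with $|z|=1$,
$$
1-\sum_{j=1}^\infty(1-\rho)\rho^{j-1}z^j=\frac{1-z}{1-\rho z},\qquad
|1-\rho z|^2=(1-\rho)^2+\rho|1-z|^2 ,
$$
so the first expression has modulus at most $\rho^{-1/2}=1+\eta_k/2$. The $\ell_1$ distance
between the weights $w_j$ and the full geometric sequence is
$2\rho^m\le2/(m\eta_k)\le\eta_k/2$. Therefore
\begin{equation}\label{filter}
\Bigl|1-\sum_{j=1}^mw_jz^j\Bigr|\le1+\eta_k\qquad(|z|=1).
\end{equation}

Consider the events $C=\{\code{X_{-s}^0}=v\}$ of positive probability, where $v$ is the code
of a block of rank $k-1$ and length $s+1$. They partition the space up to a null set. Each
is contained in $B$ or disjoint from it, and $M_{L_{k-1}}=E(X_1|C)$ on $C$. The first return
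map of $T^{-1}$ to $C$ preserves $P(\cdot|C)$, and its $j$th power is $T^{-u_j}$. Hence
$$
Z_j=X_{1-u_j}-E(X_1|C),\qquad j\ge0,
$$
is a square integrable stationary sequence under $P(\cdot|C)$. Integrating the square of
(\ref{filter}) against its spectral measure gives
$$
E\Bigl(\bigl|Z_0-\sum_{j=1}^mw_jZ_j\bigr|^2\,\Big|\,C\Bigr)\le(1+\eta_k)^2E(Z_0^2|C).
$$
The weights add up to one, so by (\ref{back}) the variable $Z_0-\sum w_jZ_j$ differs from
$X_1-G_k$ on $C$ by at most $d_m\le\eta_k$. Summing over $C\subseteq B$ and using the
triangle inequality, we obtain
$$
\|X_1-G_k\|_B\le r_{k-1}+\eta_k(1+r_{k-1}).
$$
The square of the right side is at most $r_{k-1}^2+3\eta_k(1+r_{k-1})^2$, and
$(1+r_{k-1})^2\le2(1+r_0^2)$.
\end{proof}

\begin{lemma}\label{Lsum}
We have
\begin{align}
\sum_{k=1}^\infty\|G_k-M_{L_k}\|_B^2&\le r_0^2+6\eta(1+r_0^2),\label{sum1}\\
\sum_{k=1}^\infty\|G_k-M_{L_k+k}\|_B^2&\le2r_0^2+6\eta(1+r_0^2).\label{sum2}
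\end{align}
\end{lemma}

\begin{proof}
Let $L\ge L_k$ be a finite stopping time. Both $B$ and $G_k$ are $\G_L$-measurable, so
$$
\|G_k-M_L\|_B^2=\|X_1-G_k\|_B^2-\|X_1-M_L\|_B^2 .
$$
For $L=L_k$, Lemma~\ref{Lsmooth} bounds this by $r_{k-1}^2-r_k^2+6\eta_k(1+r_0^2)$. For
$L=L_k+k$ we have $L\le L_{k+1}$, because $m_{k+1}\ge k$, and the bound becomes
$r_{k-1}^2-r_{k+1}^2+6\eta_k(1+r_0^2)$. Both sums telescope.
\end{proof}

Next we construct a sparse set of times that can be recognized from the data. Fix $N\ge1$
and put $V_t=[X_t]^N$. Label the words of length $2N$ over $\mathcal P_N$ by distinct
positive integers, and let $\nu_t$ be the label of $V_t^{t+2N-1}$. Call $t$ \emph{marked} if
$$
\nu_{t+N}<\nu_{t+j}\quad(0\le j<N)\qquad\mbox{and}\qquad
\nu_{t+N}\le\nu_{t+j}\quad(N<j\le2N).
$$
This property depends only on $V_t^{t+4N-1}$.

\begin{lemma}\label{Lmark}
For every stationary process, $P(t\mbox{ is marked})\le1/N$. Almost surely, either some
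$t\ge1$ is marked or $\{V_t\}_{t\in\Z}$ has a period $p\le N$.
\end{lemma}

\begin{proof}
If $t<t'\le t+N$ were both marked, we would have $\nu_{t+N}\le\nu_{t'+N}<\nu_{t+N}$. The
first assertion follows by stationarity.

Suppose that no $t\ge1$ is marked. By recurrence, no $t\in\Z$ is marked. Let $v$ be the word
with the least label among those that occur. If $v$ occurs starting at $t+N$, then it also
occurs starting at one of $t,\dots,t+N-1$, since $t$ is not marked. As $v$ occurs arbitrarily
far to the right, any $N$ consecutive integers contain the start of an occurrence. Two
occurrences at distance $p\le N$ show that the word $v$ has period $p$. For any $t$, an
occurrence starting in $[t-N+1,t]$ covers both $t$ and $t+p$, so $V_t=V_{t+p}$.
\end{proof}

The last lemma is the core of the negative result. Let $U_t$, $t\in\Z$, be almost surely
distinct random variables, each uniform on $[0,1]$. They need not be independent. Given
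$0<\theta<1$ and a Borel function $h:[0,1]\to\{-1,1\}$, let $\{\xi_t\}$ be i.i.d.\ signs with
mean $\theta$, independent of $\{U_t\}$, and put
\begin{equation}\label{model}
Y_{t+1}=h(U_t)\,\xi_t .
\end{equation}
A \emph{guessing rule} is a scheme $(\lambda_k,s_k)$ for the observations $(U_t,Y_t)$,
$t\ge0$, with $s_k\in\{-1,1\}$. Let $I$ be the event that all $\lambda_k$ are finite. On
$\{\lambda_k<\infty\}$ let
$$
W_k=\#\{j\le k:\ s_j\ne h(U_{\lambda_j})\}.
$$

\begin{lemma}\label{Lguess}
For every guessing rule, every positive sequence $a_k\to0$ and every $0<\theta_0<1$, there
are $\theta\in(\theta_0,1)$ and $h$ such that, almost surely on $I$, $W_k>ka_k$ for
infinitely many $k$.
\end{lemma}

\begin{proof}
Identify functions that agree almost everywhere, and give the set of pairs $(\theta,h)$ with
$\theta_0<\theta<1$ the metric $|\theta-\theta'|+\Leb(h\ne h')$. It is an open subset of a
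complete metric space. Put
$$
F_{m,n}=\{\lambda_k\le n\mbox{ and }W_k>ka_k\mbox{ for some }k\ge m\},\qquad
F_m=\bigcup_nF_{m,n},
$$
and let $\kappa_m(\theta,h)$ be the probability of $F_m$ in the model (\ref{model}). The event
$F_{m,n}$ is determined, in a way that does not depend on the parameters, by the triples
\begin{equation}\label{triples}
(U_t,\ h(U_t),\ \xi_t),\qquad-1\le t\le n .
\end{equation}
By coupling, its probability is Lipschitz in $(\theta,h)$ with constant $n+2$. Thus
$\kappa_m$ is a pointwise limit of continuous functions. By Baire's theorem its points of
continuity form a dense $G_\delta$ set \cite[Theorem 24.14]{Kechris}. Choose $(\theta,h)$ at
which every $\kappa_m$ is continuous. It suffices to prove that, for this pair,
$P(F_m\cup I)\le P(F_m)$ for every $m$. We do this by moving a small part of the noise into
the function $h$.

Fix $m$ and $\delta>0$, and choose $n_0$ with $P(F_m\setminus F_{m,n_0})\le\delta$. Then choose
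$0<\epsilon<1/2$ so small that $(n_0+1)\epsilon\le\delta$, that
$\theta'=\theta/(1-2\epsilon)<1$, and that
\begin{equation}\label{cont}
\kappa_m(\theta',h')\le\kappa_m(\theta,h)+\delta\qquad
\mbox{whenever }\Leb(h'\ne h)\le\epsilon/\delta .
\end{equation}
Realize $\xi_t$ as $\psi_t\xi_t'$, where all these signs are independent of each other and of
$\{U_t\}$, with $P(\psi_t=-1)=\epsilon$ and $E\xi_t'=\theta'$. Define $W_k^*$, $F_{m,n}^*$ and
$F_m^*$ as before, except that $s_j$ is compared with $h(U_{\lambda_j})\psi_{\lambda_j}$.

Let $\mathcal F_t$ be generated by all the $U_i$, all the $\xi_i'$, and the $\psi_i$ with
$i<t$. The observations up to time $t$ are $\mathcal F_t$-measurable, while $\psi_t$ is
independent of $\mathcal F_t$. So on $\{\lambda_j<\infty\}$ the $j$th guess is wrong in the
new sense with conditional probability at least $\epsilon$ given $\mathcal F_{\lambda_j}$.
Whether it is wrong is $\mathcal F_{\lambda_{j+1}}$-measurable. The strong law for bounded
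martingale differences gives $\liminf W_k^*/k\ge\epsilon$ almost surely on $I$. Hence
$I\subseteq F_m^*$ up to a null set. Also
$F_{m,n_0}\cap\{\psi_0=\dots=\psi_{n_0}=1\}\subseteq F_m^*$. Consequently
$P(F_m\cup I)\le P(F_m^*)+2\delta$, and we can fix $n$ with
\begin{equation}\label{star}
P(F_m\cup I)\le P(F_{m,n}^*)+3\delta .
\end{equation}

Cut $[0,1]$ into finitely many intervals, so short that $U_{-1},\dots,U_n$ fall into
different intervals with probability at least $1-\delta$. Let $\chi$ be a random function,
independent of everything else, which is constant on each interval, with independent values
distributed as $\psi_0$. Given values of $U_{-1},\dots,U_n$ in different intervals, the signs
$\chi(U_t)$ have the same joint law as the $\psi_t$. Therefore the laws of
$$
(U_t,\ h(U_t)\chi(U_t),\ \xi_t')_{-1\le t\le n}\qquad\mbox{and}\qquad
(U_t,\ h(U_t)\psi_t,\ \xi_t')_{-1\le t\le n}
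$$
differ by at most $\delta$ on every event. Given $\chi$, the first array is (\ref{triples})
for the parameters $(\theta',h\chi)$. The second determines $F_{m,n}^*$ in the same way as
(\ref{triples}) determines $F_{m,n}$. It follows that
$$
P(F_{m,n}^*)\le E\,\kappa_m(\theta',h\chi)+\delta .
$$
By Markov's inequality, $\Leb(\chi=-1)\le\epsilon/\delta$ with probability at least
$1-\delta$. So (\ref{cont}) gives $E\,\kappa_m(\theta',h\chi)\le P(F_m)+2\delta$. With
(\ref{star}) we get $P(F_m\cup I)\le P(F_m)+6\delta$, and $\delta$ was arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{Ttotal}}

\begin{proof}
The $\zeta_k$ are finite by Lemma~\ref{Lrev}(b). By Lemma~\ref{Lrev}(c),
$$
E|g_k-\bar\mu_{\zeta_k}|^2=E|G_k-M_{L_k}|^2 .
$$
Take $B$ to be the whole space. Then $r_0^2\le\Var(X_0)$, and (\ref{total}) follows from
(\ref{sum1}). In particular $g_k-\bar\mu_{\zeta_k}\to0$ almost surely and in $L_2$. It
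remains to compare $\bar\mu_{\zeta_k}$ with $\mu_{\zeta_k}$, which we do along the lines of
\cite{MW04,MWmean}.

Write $e(X_{-\infty}^0)=E(X_1|X_{-\infty}^0)$ and $M_n'=E(X_1|X_{-n}^0)$. Since $d_n\to0$, the
$\G_n$ generate $\sigma(X_{-\infty}^0)$. So both $M_n$ and $M_n'$ converge almost surely to
$e(X_{-\infty}^0)$, and by Doob's inequality both are dominated by a square integrable
variable. Lemma~\ref{Lrev}(c) and dominated convergence give
$$
E|\mu_{\zeta_k}-\bar\mu_{\zeta_k}|^2=E|M'_{L_k}-M_{L_k}|^2\to0 .
$$

Now suppose that the restriction of $e$ to a set $C$ of full measure is continuous. For a
code $v$ of length $n+1$, let $\omega(v)$ be the oscillation of $e$ on
$\{x\in C:\code{x_{-n}^0}=v\}$. Both $\mu_n$ and $\bar\mu_n$ are conditional expectations of
$e(X_{-\infty}^n)$ given information that includes $\code{X_0^n}$. Hence
$|\mu_n-\bar\mu_n|\le\omega(\code{X_0^n})$ almost surely. By continuity,
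$\omega(\code{X_{-L_k}^0})\to0$ almost surely. Finally, the sequences
$\{\code{X_0^{\zeta_k}}\}_k$ and $\{\code{X_{-L_k}^0}\}_k$ have the same law. Indeed, their
$k$th terms have the same law by Lemma~\ref{Lrev}(c), and by Lemma~\ref{Lrev}(a) the earlier
terms are in both cases the same function of the $k$th. Thus
$\omega(\code{X_0^{\zeta_k}})\to0$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{Trate}}

\begin{proof}
Write $K=\|X_0\|_\alpha$ and $\beta=1-2/\alpha$. We first construct a single forecast. Given
$\epsilon>0$ and an integer $J$, we find a quantized pair $(\tau,f)$ such that, for every
stationary process with $K<\infty$,
\begin{equation}\label{single}
J\le\tau<\infty\ \mbox{ almost surely},\qquad E|f-\bar\mu_\tau|^2\le\epsilon(1+K^2).
\end{equation}
The idea is to let the distance to the first marked time play the role of a randomly drawn
index.

Take $N\ge\max(J,2)$ with $d_N\le1$. Use the marks of Lemma~\ref{Lmark} for this $N$. Use the
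scheme (\ref{def}) with $\eta=1/N$ and with $\ell\ge4N$ so large that
$N(\ell-N)^{-\beta}\le1/N$. Let $D$ be the event that the word $V_0^\ell$ has a period at
most $N$.
\begin{itemize}
\item On $D$, let $p$ be the least period, and put $\tau=\ell$ and $f=q_N(X_{\ell+1-p})$.
\item Off $D$, let $\sigma$ be the first marked time $t\ge1$. If $\sigma=k$, start the scheme
(\ref{def}) at time $k$ and announce only its $k$th forecast. That is, put
$\tau=k+\zeta_k\circ T^k$ and $f=g_k\circ T^k$.
\end{itemize}
By Lemmas~\ref{Lrev} and~\ref{Lmark}, $\tau$ is almost surely finite. In the second case
$\tau\ge k+\ell$, so both $D$ and $\{\sigma=k\}$ are decided by time $\tau$. Since $\ell\ge N$,
the pair $(\tau,f)$ is quantized and $\tau\ge J$.

\medskip\noindent\emph{The error on $D$.}
For $1\le p\le N$ let
$$
D_p=\{V_t=V_{t-p}\mbox{ for }p\le t\le\ell,\ \ V_{\ell+1}\ne V_{\ell+1-p}\}.
$$
The events $T^{-i}D_p$, $0\le i\le\ell-N$, are disjoint, so $P(D_p)\le1/(\ell-N)$. If the least
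period is $p$ and $D_p$ does not occur, then $|f-X_{\ell+1}|\le d_N$. The inequalities of
Jensen and H\"older give
\begin{align}
E(|f-\bar\mu_\ell|^21_D)&\le E(|f-X_{\ell+1}|^21_D)\nonumber\\
&\le d_N^2+\sum_{p=1}^N\|q_N(X_{\ell+1-p})-X_{\ell+1}\|_\alpha^2\,P(D_p)^\beta\nonumber\\
&\le d_N^2+(2K+1)^2/N .\label{onD}
\end{align}

\medskip\noindent\emph{The error off $D$.}
Let $B$ be the event that $-\ell$ is marked. Then $B\in\G_\ell$ and $P(B)\le1/N$, so
$$
r_0^2\le E(X_1^21_B)\le K^2N^{-\beta}.
$$
Suppose that $D$ fails, that $\sigma=k$ and that $\tau=k+n$. The block $X_k^{k+n}$ has rank
$k$. By Lemma~\ref{Lrev}(a) with $j=0$, its first $\ell+1$ symbols and its last $\ell+1$
symbols have the same code. Since $k$ is marked, so is $k+n-\ell$. Hence
$$
T^{k+n}X\in B\cap\{L_k=n\},\qquad f-\bar\mu_\tau=(G_k-M_{n+k})\circ T^{k+n}.
$$
By stationarity and (\ref{sum2}),
\begin{align}
E(|f-\bar\mu_\tau|^21_{D^c})
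&\le\sum_{k\ge1}\sum_{n\ge0}E\bigl(|G_k-M_{n+k}|^21_{B\cap\{L_k=n\}}\bigr)\nonumber\\
&=\sum_{k\ge1}\|G_k-M_{L_k+k}\|_B^2\nonumber\\
&\le2K^2N^{-\beta}+6(1+K^2)/N .\label{offD}
\end{align}
The sum of (\ref{onD}) and (\ref{offD}) is at most $(d_N^2+11/N+2N^{-\beta})(1+K^2)$. This
proves (\ref{single}) for a large $N$ that does not depend on the process.

\medskip\noindent\emph{The sequence of forecasts.}
For each $j\ge1$ let $(\tau_j,f_j')$ be the pair just constructed for $J=j$ and
$\epsilon=2^{-j}\min(\epsilon_1,\dots,\epsilon_j)$. Put $\lambda_0=0$ and
$$
\lambda_k=\min\{\tau_j:\ j\ge k,\ \tau_j>\lambda_{k-1}\},
$$
and let $f_k=f_j'$ for the least $j\ge k$ attaining the minimum. Because $\tau_j\ge j$, the
times $\lambda_k$ are almost surely finite, and the decision at time $n$ involves only the
pairs with $j\le n$. So this is a quantized scheme with $\lambda_k\ge k$, and
$$
E|f_k-\bar\mu_{\lambda_k}|^2\le\sum_{j\ge k}E|f_j'-\bar\mu_{\tau_j}|^2\le\epsilon_k(1+K^2),
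$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{Tneg}}

\begin{proof}
(a) An uncountable set has at least two condensation points. So $A$ contains bounded
uncountable Borel sets $A_{-1}$ and $A_1$ with $\sup A_{-1}<\inf A_1$. Choose Borel
isomorphisms $\phi_y:[0,1]\to A_y$ for $y=\pm1$ \cite[Theorem 15.6]{Kechris}. Write
$$
\int_0^1\phi_y(u)\,du=b+y\Delta,\qquad y=\pm1,
$$
where $\Delta>0$, and fix $0<c<\Delta$. If $A=[0,1]$, we may take $\phi_{-1}(u)=\delta u$ and
$\phi_1(u)=1-\delta u$ with $\delta$ small. Then $\Delta=(1-\delta)/2$, so any $c<1/2$ is
allowed.

In the model (\ref{model}) take the $U_t$ independent, and put
$$
X_t=\phi_{Y_t}(U_t).
$$
This process is bounded and stationary. It is one-dependent, because $X_t$ is a function of
two consecutive terms of the i.i.d.\ sequence $(U_t,\xi_t)$. The variables $X_t$ and
$(U_t,Y_t)$ determine each other, and $(U_{t+1},\xi_t)$ is independent of $X_{-\infty}^t$.
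Hence $\{X_t\}$ is a first order Markov chain, and
$$
\mu_t=b+\Delta\theta\,h(U_t).
$$
The scheme $(\lambda_k,f_k)$ defines a guessing rule with the same stopping times: put $s_k=1$
if $f_k\ge b$, and $s_k=-1$ otherwise. This rule does not depend on $(\theta,h)$. If
$s_k\ne h(U_{\lambda_k})$, then $|f_k-\mu_{\lambda_k}|\ge\Delta\theta$. Lemma~\ref{Lguess}, with
$\theta_0=c/\Delta$, supplies a pair $(\theta,h)$ for which (\ref{many}) holds almost surely
on $I$.

(b) Let $\{Z_t\}$ be independent fair bits, and put $U_t=\sum_{i\ge0}2^{-i-1}Z_{t-i}$. These
variables are uniform. They are almost surely distinct, since almost surely their binary
expansions are unique and not periodic. Put $X_t=2Y_t+Z_t$. This process is a stationary
coding of an i.i.d.\ sequence, so it is ergodic. The past $X_{-\infty}^t$ determines $U_t$ and
is independent of $(Z_{t+1},\xi_t)$. Therefore
$$
E(X_{t+1}|X_{-\infty}^t)=\tfrac12+2\theta\,h(U_t).
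$$
Since $Z_t=1_{\{U_t>1/2\}}$ almost surely, $X_t$ is a function of $(U_t,Y_t)$. The argument of
(a) now applies with $b=1/2$, $\Delta=2$ and $c=1$.
\end{proof}

\section{Proof of Theorem~\ref{Tdeadline}}

\begin{proof}
\emph{Upper bound.} Fix $N\ge2$, and use (\ref{def}) with $A=\{0,1\}$, $\ell=0$ and $\eta=1/N$.
Then $m_k=4N^24^k$. Put $n_0=4N$ and $n_k=4^{n_{k-1}}$. Let $v$ be a word of rank $k-1$ and
length $s+1$. On $C=\{X_0^s=v\}$, the difference $\zeta_k-\zeta_{k-1}$ is the $m_k$th return time
to $C$. By Kac's lemma the integral of the first return time over $C$ is at most one, so
$E((\zeta_k-\zeta_{k-1})1_C)\le m_k$. There are fewer than $2^{n_{k-1}+2}$ words with
$s\le n_{k-1}$. For $1\le k\le N$, Markov's inequality gives
$$
P(\zeta_{k-1}\le n_{k-1},\ \zeta_k>n_k)\le\frac{m_k2^{n_{k-1}+2}}{n_k-n_{k-1}}
\le m_k2^{3-n_{k-1}}\le32N^24^{-N}.
$$
Hence $P(\zeta_N>n_N)\le32N^34^{-N}$.

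Let $n\ge n_N$. Draw $k$ uniformly from $\{1,\dots,N\}$. If $\zeta_k\le n$, announce $g_k$ at time
$\zeta_k$. Otherwise announce $0$ at time $n$. Since $\Var(X_0)\le1/4$, (\ref{total}) yields
$$
R_n\le\frac1N\Bigl(\frac14+\frac8N\Bigr)+32N^34^{-N}.
$$
From $4n_k\le2^{4n_{k-1}}$ we get $\log^*n_N\le N+\log^*(16N)$. For large $n$, take the largest
$N$ with $N+\log^*(16N)<\log^*n$. Then $n_N<n$ and $N/\log^*n\to1$, so
$\limsup R_n\log^*n\le1/4$.

\medskip\noindent\emph{Lower bound.} Fix a pair $(\tau,f)$ with $\tau\le n$. Let $R$ be the
supremum of its mean squared error over the Markov chains in the statement. Let $Q$ denote
probability when the observations are independent fair bits. We claim that, for integers
$0\le a\le b$,
\begin{equation}\label{interval}
4R\ge Q(a\le\tau\le b)-\binom{b-a+1}{2}2^{-a}.
\end{equation}

For a function $H:\{0,1\}^a\to\{0,1\}$ and $0<\delta<1/2$, consider the chain of order $a+1$
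given by
$$
X_{t+1}=X_{t-a}+H(X_{t-a+1}^t)+Z_{t+1}\pmod2,
$$
where the $Z_t$ are independent and equal $1$ with probability $\delta$. (For $a=0$, $H$ is a
constant.) The uniform law on $\{0,1\}^{a+1}$ is invariant. Let $P_H$ be the law of the
stationary chain, and choose $H$ uniformly at random.

Call a word $x_0^t$ with $t\ge a$ \emph{fresh} if the blocks $x_{s-a+1}^s$, $a\le s\le t$, are
distinct. For a fresh word, $P_H(X_0^t=x_0^t)$ is $2^{-a-1}$ times a product of $t-a$ transition
probabilities. As functions of $H$ these are independent, each with mean $1/2$. Independently
of them, the value of $\mu_t$ at $x_0^t$ is $\delta$ or $1-\delta$ with equal probability. Thus,
for any real $y$, the average over $H$ of
$$
P_H(X_0^t=x_0^t)\,|y-\mu_t(x_0^t)|^2
$$
is at least $2^{-t-1}(1/2-\delta)^2$. Fix the forecaster's auxiliary random variable, and sum
over the fresh words with $a\le t\le b$ at which it stops, taking for $y$ its forecast. Averaging
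over the auxiliary variable gives
$$
R\ge(1/2-\delta)^2\,Q(a\le\tau\le b,\ X_0^\tau\mbox{ is fresh}).
$$
Under $Q$, two blocks of length $a$ at different positions coincide with probability $2^{-a}$,
whether or not they overlap. A union bound and the limit $\delta\to0$ prove (\ref{interval}).

Let $c_0\ge32$ be a power of two, and put $c_{j+1}=2^{c_j/4}$. Then $c_{j+1}/8\ge2^{c_j/8}$, so
$\log^*c_j>j$. Therefore $\{0,\dots,n\}$ is covered by the $c_0$ singletons
$\{0\},\dots,\{c_0-1\}$ and the intervals $[c_j,c_{j+1}-1]$, $0\le j<\log^*n$. The last term of
(\ref{interval}) vanishes for a singleton and is at most $2^{-c_j/2}$ for the $j$th interval.
Adding these inequalities, we obtain
$$
4R\,(c_0+\log^*n)\ge1-2^{1-c_0/2}.
$$
This holds for every pair $(\tau,f)$. Letting $n\to\infty$ and then $c_0\to\infty$ gives
$\liminf R_n\log^*n\ge1/4$, also when the supremum is restricted to Markov chains.
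\end{proof}

\begin{thebibliography}{99}

\bibitem{Algoet} P. Algoet. Universal schemes for prediction, gambling and portfolio
selection. \emph{Ann. Probab.} 20 (1992), 901--941.

\bibitem{ADG} A. Antos, L. Devroye and L. Gy\"orfi. Lower bounds for Bayes error estimation.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.} 21 (1999), 643--645.

\bibitem{Bailey} D. H. Bailey. \emph{Sequential Schemes for Classifying and Predicting Ergodic
Processes.} Ph.D. thesis, Stanford University, 1976.

\bibitem{BD} P. J. Brockwell and R. A. Davis. \emph{Time Series: Theory and Methods.} Second
edition, Springer, 1991.

\bibitem{Cover} T. M. Cover. Open problems in information theory. In \emph{1975 IEEE Joint
Workshop on Information Theory}, 35--36.

\bibitem{Devroye} L. Devroye. Any discrimination rule can have an arbitrarily bad probability
of error for finite sample size. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 4 (1982),
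154--157.

\bibitem{Drucker} A. Drucker. High-confidence predictions under adversarial uncertainty.
\emph{ACM Trans. Comput. Theory} 5 (2013), no. 3.

\bibitem{GMY} L. Gy\"orfi, G. Morvai and S. Yakowitz. Limits to consistent on-line forecasting
for ergodic time series. \emph{IEEE Trans. Inform. Theory} 44 (1998), 886--892.

\bibitem{HP} A. E. Holroyd and Y. Peres. Extra heads and invariant allocations.
\emph{Ann. Probab.} 33 (2005), 31--52.

\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory.} Springer, 1995.

\bibitem{Krieger} W. Krieger. On the subsystems of topological Markov chains.
\emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

\bibitem{MSM} G. Moln\'ar-S\'aska and G. Morvai. Intermittent estimation for Gaussian processes.
\emph{IEEE Trans. Inform. Theory} 56 (2010), 2778--2782.

\bibitem{Morvai} G. Morvai. Guessing the output of a stationary binary time series. In
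\emph{Foundations of Statistical Inference (Shoresh, 2000)}, Physica, 2003, 207--215.

\bibitem{MW03} G. Morvai and B. Weiss. Forecasting for stationary binary time series.
\emph{Acta Appl. Math.} 79 (2003), 25--34.

\bibitem{MW04} G. Morvai and B. Weiss. Intermittent estimation of stationary time series.
\emph{Test} 13 (2004), 525--542.

\bibitem{MWmean} G. Morvai and B. Weiss. Inferring the conditional mean.
\emph{Theory Stoch. Process.} 11 (2005), 112--120.

\bibitem{MWlimit} G. Morvai and B. Weiss. Limitations on intermittent forecasting.
\emph{Statist. Probab. Lett.} 72 (2005), 285--290.

\bibitem{MWdiscrete} G. Morvai and B. Weiss. Prediction for discrete time series.
\emph{Probab. Theory Related Fields} 132 (2005), 1--12.

\bibitem{MW11} G. Morvai and B. Weiss. Nonparametric sequential prediction for stationary
processes. \emph{Ann. Probab.} 39 (2011), 1137--1160.

\bibitem{MWrenewal} G. Morvai and B. Weiss. Universal rates for estimating the residual waiting
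time in an intermittent way. \emph{Kybernetika} 56 (2020), 601--616.

\bibitem{MWalea} G. Morvai and B. Weiss. Consistency, integrability and asymptotic normality for
some intermittent estimators. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021),
1643--1667.

\bibitem{MWtails} G. Morvai and B. Weiss. Intermittent estimation for finite alphabet finitarily
Markovian processes with exponential tails. \emph{Kybernetika} 57 (2021), no. 4.

\bibitem{QV} M. Qiao and G. Valiant. A theory of selective prediction. In \emph{Proceedings of
the Conference on Learning Theory}, 2019. arXiv:1902.04256.

\end{thebibliography}

\end{document}
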